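\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1.5em,font=small]{caption}
\usepackage[vlined,ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareRobustCommand\mdyck{$m$\nobreakdash-Dyck}
\DeclareRobustCommand\mluka{$m$\nobreakdash-\L{}ukasiewicz}
\newcommand\U{{\mathbf u}}
\newcommand\D{{\mathbf d}}
\newcommand\PP{\mathbb P}
\newcommand\EE{\mathbb E}
\newcommand\BB{\mathcal B}

\title{A short proof of the folding bijection on \mdyck\ paths\\
and of its application to random sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bacher's folding bijection maps decorated \mdyck\ prefixes to pointed \mluka\
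paths. It yields a uniform sampler that runs in linear average time and uses
nearly the fewest possible random bits. We give short proofs of these results.
The bijection comes down to one double inequality. The analysis of the sampler
comes down to one product formula, and needs no enumeration, no Cycle Lemma and
no singularity analysis. We also show that the limit law originally announced
for the running time is incorrect, by finding the true order of its tail.
\end{abstract}

\section{Introduction}

A Dyck path is a walk with steps $+1$ and $-1$ that returns to its starting
level without ever passing below it. Replacing the step $-1$ by $-m$ gives the
\mdyck\ paths, which encode $(m+1)$-ary trees. When $m=1$, a classical
construction matches the Dyck prefixes of odd length with the pointed
\L{}ukasiewicz paths (see \cite[Chapter~9]{lothaire}, or
\cite[Section~2.1]{florentine} for a short proof). Bacher \cite{bacher} extended
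it to every~$m$ under the name of \emph{folding}; his is the only proof of the
general case that we know. Our purpose is to give a simpler proof of this
theorem and of its application to random sampling.

\bigskip

The application descends from anticipated rejection \cite{barcucci}, in which a
path is drawn step by step and thrown away if it becomes negative. Bacher's
algorithm repairs the path by unfolding it, following an idea used for binary
trees in \cite{bbj}. It needs a linear number of random bits, against
$O(n\log n)$ for Devroye's method \cite{devroye}. Nearly optimal samplers can
also be obtained by applying the Cycle Lemma to an economical shuffle
\cite{merge,sportiello,bodini}; these are different algorithms and do not
involve folding.

The proof in \cite{bacher} has four stages. The bijection is deduced from three
facts about heights. It is then combined with the Cycle Lemma to count the
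paths. The counts give the probability of a repair. Lastly, the height of the
final prefix is estimated by a theorem of Banderier and Flajolet
\cite{banderier}, which rests on the kernel method and singularity analysis.

We keep Bacher's map, with the two factorizations that define it, and his
algorithm and cost model. The argument is shortened in two ways. First, being a
decorated prefix and being a \L{}ukasiewicz path turn out to be the same double
inequality~\eqref{key}, which replaces the three facts. Second, we write down the
joint law~\eqref{product} of the current path and the repair times, and this
replaces the other three stages. The counting formulas become a by-product.
Following exact probabilities along a run is a device already found in
\cite{bbj,florentine}, and our bound on the height is the usual optional
stopping argument.

One assertion of \cite{bacher} is not reproved, because it is false: the limit
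law stated for the running time. Its proof treats the costs of the successive
operations as independent, which they are not. The last section justifies this
omission and is not used in the rest of the paper.

\bigskip

The plan is as follows. Section~\ref{sec:defs} fixes the notation and
Section~\ref{sec:folding} establishes the bijection. Section~\ref{sec:random}
proves that the sampler is uniform and computes its cost.
Section~\ref{sec:tail} deals with the tail of the running time.

\section{Definitions} \label{sec:defs}

An integer $m\ge1$ is fixed, and all implied constants may depend on it. A
\emph{path} is a word in the steps $\U$, of height~$1$, and $\D$, of
height~$-m$. We write $|w|$ for the length of a path~$w$ and $h(w)$ for its
total height. Let $r_n$ be the remainder of~$n$ modulo $m+1$. As
$-m\equiv1\pmod{m+1}$, a path of length~$n$ satisfies
\[h(w)=(m+1)\,h'(w)+r_n\]
for an integer $h'(w)$, its \emph{reduced height}.

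\bigskip

An \emph{\mdyck\ prefix} is a path, possibly empty, that never goes below
height~$0$. An \emph{\mluka\ path} is a path that goes below~$0$ at its last step
and not before. Such a path has reduced height~$-1$, so its length determines
its numbers of steps $\U$ and~$\D$. To \emph{point} it is to choose one of its
steps. We write a pointed path as $p\,|\,s$, where $s$ begins with the chosen
step.

\bigskip

A \emph{decoration} of an \mdyck\ prefix~$w$ of length~$n$ is a sequence
$a_0,\dotsc,a_k$ in $\{1,\dotsc,m\}$ with $k=h'(w)$ and $a_k\le r_n$. There are
$r_nm^{h'(w)}$ of them. By uniqueness of Euclidean division, the two conditions
on $k$ and $a_k$ together say that
\begin{equation} \label{key}
a_k\;\le\;h(w)-(m+1)k\;\le\;m.
\end{equation}

\section{The folding bijection} \label{sec:folding}

Call \emph{chain} a sequence $(p,q_0,\dotsc,q_k)$ of \mdyck\ prefixes, with
$k\ge0$, in which each number $a_i=h(q_i)+1$ is at most~$m$. A chain spells an
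\mdyck\ prefix~$w$ and a pointed path~$v$ of the same length:
\begin{equation} \label{chain}
w=p\,\U q_0\dotsm\U q_k,\qquad v=p\,|\,q_0\D\dotsm q_k\D.
\end{equation}
\emph{Folding} is the rule $\phi\colon(w;a_0,\dotsc,a_k)\mapsto v$, and
\emph{unfolding} is the reverse rule. An example is drawn in
Figure~\ref{fig:fold}.

\begin{figure}[htb]\small\centering
\begin{tikzpicture}[scale=.28]
\foreach \y in {0,...,7} \draw[help lines] (0,\y) -- ++(14,0);
\draw[semithick] (0,0)--(3,3)--(4,1)--(9,6)--(10,4)--(13,7)--(14,5);
\draw[red,very thick] (5,2)--(6,3) (10,4)--(11,5);
\node at (7,-2.3) {$p\,{\color{red}\U}q_0{\color{red}\U}q_1$};
\begin{scope}[xshift=19cm]
\foreach \y in {0,...,7} \draw[help lines] (0,\y) -- ++(14,0);
\draw[semithick] (0,0)--(3,3)--(4,1)--(8,5)--(10,1)--(12,3)--(14,-1);
\draw[red,very thick] (9,3)--(10,1) (13,1)--(14,-1) (5,2) circle (.4);
\node at (7,-2.3) {$p\,|\,q_0{\color{red}\D}q_1{\color{red}\D}$};
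\end{scope}
\end{tikzpicture}
\caption{The two paths spelled by the chain $p=\U\U\U\D\U$, $q_0=\U\U\U\D$,
$q_1=\U\U\D$, for $m=2$. Here $(a_0,a_1)=(2,1)$ and \eqref{key} reads
$1\le5-3\le2$.}
\label{fig:fold}
\end{figure}

\begin{theorem} \label{thm:fold}
For every $n$, folding is a well-defined bijection from the decorated \mdyck\
prefixes of length~$n$ onto the pointed \mluka\ paths of length~$n$.
\end{theorem}

\begin{proof}
A decorated prefix comes from exactly one chain. Indeed, \eqref{key} gives
$a_0+\dotsb+a_k\le h(w)$, so we can, and must, take the $\U$ before~$q_i$ to be
the last step of~$w$ going up from height $h(w)-a_i-\dotsb-a_k$. A pointed
\mluka\ path $p\,|\,s$ also comes from exactly one chain: we can, and must, end
the factors $q_i\D$ at the steps where $s$ reaches a new strict minimum. The last
step of~$s$ is one of these, and $h(q_i\D)<0$ means $a_i\le m$.

Now take any chain and put $x=h(w)-(m+1)k$. In~$v$, each factor $q_i\D$ starts
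lower than the previous one and stays at or above its starting height until its
last step. The last factor goes from height $x-a_k$ to height $x-m-1$. Hence $v$
is \mluka\ if and only if $x-a_k\ge0>x-m-1$, which is~\eqref{key}. Both sets are
therefore in bijection, through~\eqref{chain}, with the chains that
satisfy~\eqref{key}.
\end{proof}

Neither operation touches~$p$, and each takes one pass over the rest of the path
with a height counter. Unfolding reads from left to right and watches for new
minima. Folding reads from right to left and closes the factor $\U q_i$ as soon
as its height reaches~$a_i$.

\section{Random sampling} \label{sec:random}

Algorithm~\ref{algo} is the sampler of \cite{bacher}. When $r_n=1$, removing the
last step of its output gives an \mdyck\ path of length $n-1$, and this
correspondence is one-to-one and onto.

\begin{algorithm}[htb]
\DontPrintSemicolon
\caption{Bacher's sampler} \label{algo}
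\KwIn{A length $n$ with $r_n\ne0$}
start with the empty path $w$\;
\For{$i=1,\dotsc,n$}{
  append to $w$ a step, equal to $\D$ with probability $\frac1{m+1}$ and to $\U$
  otherwise\;
  \If{$h(w)<0$}{
    point $w$ uniformly at random, unfold it and discard the decoration\;
  }
}
decorate $w$ uniformly at random, fold it and discard the point\;
\Return{$w$}\;
\end{algorithm}

\begin{theorem} \label{thm:correct}
The output of Algorithm~\ref{algo} is uniform among the \mluka\ paths of
length~$n$.
\end{theorem}

We measure the cost as in \cite{bacher}. The number $M_n$ of memory accesses
counts one unit for each step appended, and $|s|$ units for each unfolding or
folding whose pointed path is $p\,|\,s$. The number of fair random bits used is
$R_n$. The steps may be drawn one by one or in groups of a fixed size~$g$, at a
finite mean cost of $\beta$ bits per step.

For the other draws we use the theorem of Knuth and Yao \cite{knuth}: a finite
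distribution of entropy~$H$ can be sampled with at most $H+2$ bits on average,
and never with fewer than~$H$.

\begin{theorem} \label{thm:cost}
As $n$ tends to infinity, $R_n/n$ tends to $\beta$ in probability, and
\[\EE(R_n)=\beta n+O(\sqrt n),\qquad \EE(M_n)=\frac{7n}4+O(\log n).\]
\end{theorem}

One step has entropy $\eta=\log_2(m+1)-\frac m{m+1}\log_2m$, so the Knuth--Yao
method applied to groups gives $\beta\le\eta+2/g$. By
Proposition~\ref{prop:enum} below and Stirling's formula, the output has entropy
$\eta n+O(\log n)$. The number of bits is thus within a factor arbitrarily close
to~$1$ of the minimum for any sampler.

\bigskip

Both theorems are read off the next lemma. Let $w_i$ be the path after
$i$~iterations. Let $\BB_i$ be the set of iterations, among the first~$i$, at
which a \emph{repair} (Line~5) took place. Denote by $\pi(w)$ the product of the
probabilities of the steps of~$w$ in Line~3, and set
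\[\theta_i=\frac{r_i}{mi},\qquad \theta_B=\prod_{j\in B}\theta_j,\qquad
Z_i=\prod_{j=1}^i(1+\theta_j).\]

\begin{lemma} \label{lem}
For every \mdyck\ prefix $w$ of length~$i$ and every $B\subseteq\{1,\dotsc,i\}$,
\begin{equation} \label{product}
\PP(w_i=w,\ \BB_i=B)=\pi(w)\,\theta_B.
\end{equation}
\end{lemma}

\begin{proof}
This is clear for $i=0$. Assume it for $i-1$ and let
$B\subseteq\{1,\dotsc,i-1\}$. If $v$ is an \mdyck\ prefix or an \mluka\ path of
length~$i$, the probability that $\BB_{i-1}=B$ and that Line~3 then produces~$v$
is $\pi(v)\theta_B$. Prefixes are left alone, which gives \eqref{product}
for~$B$.

Let $k=h'(w)$. By Theorem~\ref{thm:fold}, exactly $r_im^k$ pointed \mluka\
paths~$v$ unfold to~$w$. Each has $\pi(v)=\pi(w)/m^{k+1}$ by~\eqref{chain}, and
its point is chosen with probability $1/i$. So
\[\PP\bigl(w_i=w,\ \BB_i=B\cup\{i\}\bigr)
=r_im^k\cdot\frac{\pi(w)}{m^{k+1}}\,\theta_B\cdot\frac1i
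=\pi(w)\,\theta_B\,\theta_i.\qedhere\]
\end{proof}

Summing \eqref{product} over~$B$ gives the law of~$w_n$. Summing it over~$w$
shows that $\PP(\BB_n=B)$ is proportional to $\theta_B$, so the events
$\{i\in\BB_n\}$ are independent. Explicitly,
\begin{equation} \label{laws}
\PP(w_n=w)=Z_n\,\pi(w),\qquad
\PP(i\in\BB_n)=\frac{\theta_i}{1+\theta_i}=\frac{r_i}{mi+r_i}\le\frac1i.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:correct}]
A pointed \mluka\ path~$v$ is the folding of a single decorated prefix
$(w;a_0,\dotsc,a_k)$. It therefore appears in Line~6 with probability
\[\frac{Z_n\,\pi(w)}{r_nm^k}=\frac{mZ_n}{r_n}\,\pi(v).\]
This does not depend on~$v$. So the pointed path is uniform, and so is the path.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cost}]
Everything uses the fact that $r_i/m$ is periodic in~$i$ with average~$1/2$.

Consider $M_n$ first. The point is uniform in Line~5 by construction, and in
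Line~6 by the preceding proof. Hence
\[\EE(M_n)=n+\sum_{i=1}^n\frac{r_i}{mi+r_i}\cdot\frac{i+1}2+\frac{n+1}2
=n+\frac n4+\frac n2+O(\log n).\]

Next we bound the final height. Let $G_i$ be the sum of $\pi(w)(h(w)+m)$ over
the \mdyck\ prefixes of length~$i$. A step has mean height zero, so the same sum
over their one-step extensions is also~$G_i$. Dropping the extensions that are
\mluka, for which $h+m\ge0$, leaves $G_{i+1}$. Thus $G_n\le G_0=m$ and, by
\eqref{laws}, for every~$n$,
\begin{equation} \label{height}
\EE\bigl(h(w_n)\bigr)\le mZ_n\le m\exp\Bigl(\sum_{i=1}^n\theta_i\Bigr)
=m\exp\bigl(\tfrac12\log n+O(1)\bigr)=O(\sqrt n).
\end{equation}

The decoration has at most $h(w_n)+1$ entries, so it costs $O(\sqrt n)$ bits on
average. The points cost at most $\sum_{i\le n}(\log_2i+2)/i=O(\log^2n)$ bits on
average. Divided by~$n$, both costs tend to~$0$ in probability. The steps cost
$\beta n+O(1)$ bits on average, and the law of large numbers applies to them.
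\end{proof}

The enumeration results of \cite{bacher} now follow at no extra cost.

\begin{proposition} \label{prop:enum}
Let $n\ge1$ and $n'=\lfloor n/(m+1)\rfloor$. The sum of $m^{h'(w)}$ over the
\mdyck\ prefixes of length~$n$ is $\binom n{n'}$, and the number of \mluka\ paths
of length~$n$ is $\frac{r_n}n\binom n{n'}$.
\end{proposition}

\begin{proof}
Put $b_n=m^{n-n'}/(m+1)^n$, so that $\pi(w)=b_nm^{h'(w)}$. By~\eqref{laws}, the
sum equals $1/(b_nZ_n)$. From $n-1$ to~$n$, the quantity $b_n\binom n{n'}$ is
multiplied by $1$ if $r_n=0$, and by $\frac{mn}{(m+1)(n-n')}=\frac{mn}{mn+r_n}$
otherwise. In both cases the factor is $1/(1+\theta_n)$, whence
$b_n\binom n{n'}=1/Z_n$. The second formula follows from the first by
Theorem~\ref{thm:fold}.
\end{proof}

\section{The tail of the running time} \label{sec:tail}

It is stated in \cite[Section~4]{bacher} that $M_n/n$ converges in distribution
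to $1+X+U$. Here $X$ is a sum of independent uniform variables on $[0,x]$, one
for each point~$x$ of a Poisson process of intensity $dx/(2x)$ on $(0,1]$, and $U$
is an independent uniform variable on $[0,1]$.

The repair times are indeed independent. However, an expensive repair has its
point near the origin, so it leaves a low path and brings on another repair
quickly. This changes the tail.

\begin{theorem} \label{thm:tail}
For every $m\ge1$ there are constants $c_1,c_2>0$ such that, for all large~$y$,
\[\Bigl(\frac{c_1}{y\log y}\Bigr)^y\le\liminf_n\PP(M_n\ge yn)
\le\limsup_n\PP(M_n\ge yn)\le\Bigl(\frac{c_2}{y\log y}\Bigr)^y.\]
Moreover, $M_n/n$ does not converge in distribution to $1+X+U$.
\end{theorem}

We leave open whether $M_n/n$ has a limit law. We also make no claim about the
estimate $n^2/6$ for the variance, which \cite{bacher} derives from the same
independence assumption.

\begin{proof}
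We begin with the upper bound. Since $M_n\le2n+\sum_{i\in\BB_n}i$, independence
and \eqref{laws} give, for $\lambda\ge1$,
\[\limsup_n\,\log\EE\bigl(e^{\lambda M_n/n}\bigr)
\le2\lambda+\lim_n\sum_{i=1}^n\frac{e^{\lambda i/n}-1}i
=2\lambda+\int_0^\lambda\frac{e^u-1}u\,du=O\Bigl(\frac{e^\lambda}\lambda\Bigr).\]
Markov's inequality with $e^\lambda=y\log y$ gives the bound.

\bigskip

For the lower bound, fix a large~$y$ and set
\[z=\lceil\log y\rceil,\qquad t=\Bigl\lceil\frac y{1-5/z}\Bigr\rceil,\qquad
N=tz,\qquad\ell=\lfloor n/N\rfloor.\]
The steps drawn have mean~$0$ and variance~$m$. We use Donsker's theorem: their
partial sums, with time divided by~$\ell$ and height by~$\sqrt\ell$, converge
weakly, in the topology of uniform convergence on compact intervals, to a
Brownian motion of variance~$m$. Started at $x>0$, this motion first hits~$0$ at
a time of density $x(2\pi m\tau^3)^{-1/2}e^{-x^2/(2m\tau)}$. Both facts can be
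found in \cite[Chapters 2 and~5]{morters}.

We ask for four things to happen in turn. The constants $A\ge2$ and $0<c<1$
depend only on~$m$. Each probability is conditional on the past, and its
estimate holds once $n$ is large enough.

\begin{itemize}
\item \emph{The height of $w_\ell$ lies in $I=[\sqrt\ell,A\sqrt\ell]$.} Repairs
only raise the height, so by the central limit theorem $h(w_\ell)\ge\sqrt\ell$
with probability bounded below. By \eqref{height} and Markov's inequality,
$\PP(h(w_\ell)>A\sqrt\ell)$ is at most half of this bound if $A$ is large. The
event thus has probability at least~$c$.

\item \emph{Each of the next $t$ groups of $\ell$ steps keeps the height in
$[0,2A\sqrt\ell]$ and brings it back to~$I$.} A Brownian motion started in $[1,A]$
stays in $(0,2A)$ for unit time and ends in $(1,A)$ with probability bounded
below. By Donsker's theorem and compactness of $[1,A]$, each group succeeds with
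probability at least~$c$. Call $w^*$ the path obtained, of length $(t+1)\ell$.

\item \emph{The next repair occurs at an iteration in
$\bigl((N-t-1)\ell,(N-t)\ell\bigr]$.} In the Brownian limit, we ask for a hitting
time in $(N-2t-2,N-2t-1]\subseteq[1,N]$, from a starting point in $[1,A]$. By the
density above, the probability is at least $cN^{-3/2}$.

\item \emph{For $j=t,t-1,\dotsc,1$, the current repair uses a point $p\,|\,s$ with
$j\ell\le|p|<(j+1)\ell$, and another repair follows within $\ell$ iterations.}
All of this happens by iteration $N\ell\le n$, so each point is suitable with
probability at least $1/N$. Unfolding preserves~$p$, and the successive paths~$p$
get shorter. They are therefore all prefixes of~$w^*$ of length at least~$\ell$,
and $h(p)\le2A\sqrt\ell$.

The factors $q_i\D$ start at distinct heights in $[0,h(p)]$, so the unfolded path
has height at most $h(p)+m(h(p)+1)=O(\sqrt\ell)$. By the central limit theorem,
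the next $\ell$ steps force a repair with probability at least~$c$.
\end{itemize}

The whole scenario has probability at least
\[c\cdot c^t\cdot cN^{-3/2}\cdot(c/N)^t\ge(c^2/N)^{t+2}.\]
As $N=O(y\log y)$ and $t+2=y+O(y/\log y)$, this is at least $(c_1/(y\log y))^y$.
Each of the $t$ repairs in the last item costs at least
$(N-2t-2)\ell\ge(1-4/z)N\ell$, which exceeds $(1-5/z)n$ for large~$n$. So
$M_n\ge yn$, and the lower bound is proved.

\bigskip

Finally, the exponential formula for Poisson processes gives, for $\lambda\ge1$,
\[\log\EE\bigl(e^{\lambda X}\bigr)
=\int_0^1\Bigl(\frac{e^{\lambda x}-1}{\lambda x}-1\Bigr)\frac{dx}{2x}
=\int_0^\lambda\frac{e^u-1-u}{2u^2}\,du=O\Bigl(\frac{e^\lambda}{\lambda^2}\Bigr).\]
Markov's inequality with $e^\lambda=y\log^2y$ yields
\[\PP(1+X+U\ge y)\le\Bigl(\frac{c_3}{y\log^2y}\Bigr)^y\]
for a constant~$c_3$. If $M_n/n$ converged in distribution to $1+X+U$, then
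$\limsup_n\PP(M_n\ge yn)$ would obey the same bound, since $[y,\infty)$ is closed.
For large~$y$, this contradicts the lower bound.
\end{proof}

\end{document}
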